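# The Communication Complexity of Every Monotone Frequency Sum, with Applications to Perfect Sampling and Adversarial Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-negative frequency vector $f$ is split among $k$ servers, and a coordinator wants to estimate $\sum_i G(f_i)$, or to sample an item $i$ with probability proportional to $G(f_i)$. Tight communication bounds were known for particular weight functions, mainly the moments $G(z)=z^p$ with $p\ge1$. Esfandiari, Kacham, Mirrokni, Woodruff, and Zhong (STOC 2024) asked for the complexity of a general $G$.

We answer this question for every nondecreasing $G$, with no convexity or smoothness assumption. We give an explicit parameter $\Lambda_k(G)$ such that, over a large universe, a $(1+\varepsilon)$-approximation has communication complexity $\tilde\Theta(k+\Lambda_k(G)/\varepsilon^2)$. If $G(2z)/G(z)$ is unbounded, the bounds match up to a constant factor in the number of servers.

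The same parameter governs distributed monitoring. Continuous perfect $G$-sampling has complexity $\tilde\Theta(k+\Lambda_k(G))$. Adversarially robust monitoring costs $\tilde O((k+\Lambda_k(G))/\varepsilon^2)$, which matches the static lower bound whenever $\varepsilon$ is constant or $\Lambda_k(G)\ge k$.

## 1 Introduction

In the coordinator model, server $j\in[k]$ holds a vector $f(j)$ of $n$ non-negative counts and talks to a coordinator over a private channel. The coordinator must compute a statistic of $f=\sum_j f(j)$ with little communication. In the *static* problem the vectors are fixed. In *distributed monitoring* [CMY11] they grow one insertion at a time, and an answer is required after each insertion. A monitoring protocol is *adversarially robust* if it stays correct when insertions depend on its earlier answers.

**Frequency moments.** Much of the theory concerns $F_p=\sum_i f_i^p$. Woodruff and Zhang [WZ12] proved a lower bound of $\tilde\Omega(k^{p-1}/\varepsilon^2)$ for $p>1$. For $p\ge2$ it was matched in the static model by [EKMWZ24] and in monitoring by [HXZW25]. Lin, Song, Woodruff, Xie, and Zhou [LSWXZ25] constructed optimal perfect $L_p$ samplers and used them to match it against adaptive adversaries. The range $1<p<2$ was recently settled for non-adaptive inputs [WXZ26]. Each of these protocols relies on regularity properties of the weight function.

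**General weight functions.** Let all frequencies be at most $M\ge2$. A *weight function* is a nondecreasing $G:\{0,\dots,M\}\to\mathbb R$ with $G(0)=0$ and $G(1)=1$. We write $F=\sum_iG(f_i)$. The condition on $G(1)$ is a normalization, since for a nonzero $G$ with $G(1)=0$, deciding whether $F>0$ already contains set disjointness.

**Definition 1.1.** A *continuous perfect $G$-sampler* outputs, at each time, an item whose law is within total variation distance $n^{-c}$ of $(G(f_i)/F)_{i\in[n]}$. Here $c$ is any desired constant. It outputs $\bot$ when $f=0$.

Kannan, Vempala, and Woodruff [KVW14] studied general $G$ through the least $c_{G,k}$ with $G(\sum_jz_j)\le c_{G,k}\sum_jG(z_j)$. Their bounds are $\tilde O(k^2c_{G,k}/\varepsilon^2)$ and $\Omega(c_{G,k}/\varepsilon)$. Esfandiari et al. [EKMWZ24] introduced the least $c_G[k]$ with
$$G\Big(\sum_jz_j\Big)\le\frac{c_G[k]}k\Big(\sum_j\sqrt{G(z_j)}\Big)^2,$$
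and achieved $\tilde O(c_G[k]/\varepsilon^2)$ for superadditive functions satisfying growth conditions. Their Question 2 asks for the complexity of a general function, and whether $c_G[k]$ determines it. In the streaming model, the corresponding question led to the zero-one laws of [BO10, BCWY16]. This paper addresses the distributed question:

> Given $G$, how much communication is needed to estimate $F$, to sample according to $G$, and to monitor $F$ against an adaptive adversary?

### 1.1 Our Contributions

All three tasks are controlled by one parameter.

**Definition 1.2.** All variables below are integers, and $k/0=\infty$. For $1\le u\le M$ and $0\le a<b\le M$, let
$$P_k(u)=\max_{1\le t\le k,\ tu\le M}\frac{t}{G(tu)},\qquad 
\Phi_k(a,b)=\max_{b/k\le u\le b}\ \min\Big\{1,\frac{ub}{(b-a)^2}\Big\}\cdot\min\Big\{\frac k{G(a)},P_k(u)\Big\}.$$
Maximizing over $a\ge0$ and $x,y\ge1$ with $b=a+x+y\le M$, let
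$$\Lambda_k=\Lambda_k(G)=\max\ \frac{\big(G(b)-G(a+x)-G(a+y)+G(a)\big)^2}{G(b)}\cdot\Phi_k(a,b).$$

The first factor measures how far $G$ is from being additive. The second is the cost, per unit of weight, of telling frequency $a$ from frequency $b$. The parameter is nondecreasing in $k$, and it vanishes exactly when $G$ is linear. Throughout, $n\ge\max\{k,2\}$ and $0<\varepsilon\le1/2$.

**Theorem 1.3.** For every weight function $G$:

1. There is a static protocol for $k$ servers that outputs $(1\pm\varepsilon)F$ with probability $2/3$, using $\tilde O(k+\Lambda_{18k}/\varepsilon^2)$ bits.
2. Every such protocol for $5k$ servers uses $\tilde\Omega(k+\min\{\Lambda_k/\varepsilon^2,\ n/k\})$ bits, regardless of the number of rounds. The same bound holds for monitoring.

Call $G$ *doubling* if $G(\min\{2z,M\})\le D\cdot G(z)$ for a constant $D$. Then $\Lambda_{2k}=O(\Lambda_k)$ by Lemma 2.1. So for $k\ge5$ and $n\ge k\Lambda_k/\varepsilon^2$, the static complexity is
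$$\tilde\Theta\big(k+\Lambda_k/\varepsilon^2\big).$$

**Sampling and adversarial robustness.** A single protocol provides both.

**Theorem 1.4.** For every weight function $G$:

1. On a stream fixed in advance, $k$ servers can maintain $s$ independent perfect $G$-samples using $\tilde O(s(k+\Lambda_{18k}))$ bits.
2. Against an adaptive adversary, they can maintain $(1\pm\varepsilon)F$ at all times with high probability, using $\tilde O((k+\Lambda_{18k})/\varepsilon^2)$ bits.
3. With $5k$ servers, one sample with total variation error $0.1$ requires $\tilde\Omega(k+\min\{\Lambda_k,n/k\})$ bits, even in the static model.

Thus static constant-factor estimation, perfect sampling, and robust constant-factor monitoring are equally hard for every $G$. This equivalence holds over large universes, up to polylogarithmic factors in the cost and a constant factor in $k$.

**A closed form.** For most familiar functions the parameter simplifies. Let $\bar G(z)=G(z)/z$ and
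$$R_k=\max\big\{\bar G(z)/\bar G(z'):\ z,z'\in[M],\ 1/k\le z/z'\le k\big\}.$$

**Theorem 1.5.** Suppose that $G(z)/z^p$ is nonincreasing for some constant $p\ge1$, and that $R_k\ge2$. Then $\Lambda_k=\tilde\Theta(R_k)$. For $k\ge5$ and $n\ge kR_k/\varepsilon^2$, both static estimation and monitoring of non-adaptive streams have complexity $\tilde\Theta(k+R_k/\varepsilon^2)$.

| $G(z)$ | Earlier upper bound | Tight bound |
|---|---|---|
| $z^p$, $p>1$ | $k+k^{p-1}/\varepsilon^2$ [EKMWZ24, WXZ26] | the same |
| $z^p$, $0<p<1$ | $k/\varepsilon^2$, by sketching [Ind06] | $k+k^{1-p}/\varepsilon^2$ |
| Huber loss, threshold $T\ge2$ | $k/\varepsilon^2$ [EKMWZ24] | $k+\min\{k,T\}/\varepsilon^2$ |
| $z\cdot\min\{z,\sqrt k\}^2$ | $k^{3/2}/\varepsilon^2$ [EKMWZ24] | $k/\varepsilon^2$ |
| any doubling $G$ | $k^2c_{G,k}/\varepsilon^2$ [KVW14] | $k+\Lambda_k/\varepsilon^2$ |

*Figure 1: Static communication for $M\ge k$ and large $n$, up to polylogarithmic factors.*

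**Comparison with earlier work.** For the fourth function in Figure 1, taking $\lfloor\sqrt k\rfloor$ of the $z_j$ equal to $1$ gives $c_G[k]=\Omega(k^{3/2})$. So $c_G[k]$ does not give the complexity, even for constant $\varepsilon$.

For $G(z)=z^p$, Theorem 1.4 recovers the $L_p$ sampling and robust $F_p$ bounds ($p\ge2$) of [LSWXZ25], without difference estimators. Theorem 1.5 recovers the non-adaptive bounds of [WXZ26].

We do not determine the dependence on $\varepsilon$ for monitoring when $\Lambda_k\ll k$, except as in Theorem 1.5. In that range, the robust protocols of [WXZ26] for $1<p<2$ and of [LSWXZ25] for $p=1$ are cheaper than ours. Monitoring can also be strictly harder than static estimation there, as counting shows [HYZ12].

### 1.2 Technical Overview

**Where the parameter comes from.** Suppose an item of frequency about $b$ is stored in pieces of size $u$. To tell $a$ from $b$, the coordinator needs to hear about a $\min\{1,ub/(b-a)^2\}$ fraction of the pieces. It has two ways to do so.

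- Servers can report pieces unprompted. An input can contain $P_k(u)$ such pieces per unit of weight.
- The coordinator can ask about items already known to have frequency at least $a$. Asking all servers costs $k/G(a)$ per unit of weight.

The quantity $\Phi_k$ takes the cheaper option at the worst piece size.

**Upper bounds.** We scatter Poisson tokens over pairs $(i,\tau)$ with intensity proportional to $G(\tau)-G(\tau-1)$. A token fires when $f_i$ reaches $\tau$. The fired tokens are perfect samples, and their number estimates $F$. We detect each firing *exactly*, so the answers reveal nothing about the coins used for detection or about tokens that have not fired. Robustness then follows from a martingale inequality.

For the sharper static bound, we locate each frequency in shrinking intervals. We continue with a probability that depends on how much $G$ varies over the current interval.

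**Lower bound.** As in [WZ12], we hide a Gap-Hamming instance among other items. Two difficulties are new. First, both options above must be expensive at once. We achieve this with two kinds of background items, linked by a cut-and-paste argument.

Second, information inequalities need independent inputs, which makes frequencies fluctuate. An arbitrary $G$ can change drastically when a frequency moves by one. We remove the fluctuation by observing that the likelihood of any transcript is *log-concave in the number of servers holding an item*. Hence, if a protocol cannot distinguish two binomial counts, it cannot distinguish the exact counts between them.

### 1.3 Preliminaries

The parties share a random string that the adversary does not see, and local computation is free. Messages are self-delimiting, and a server's behavior depends only on its input, the coins, and its own channel. In the static model, servers speak when addressed. In monitoring, a server may also speak upon an insertion, and all resulting messages are delivered before the next insertion. Feeding in the vectors one server at a time turns a monitoring protocol of cost $C$ into a static protocol of cost $O(C+k)$.

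Let $N=nkM\,G(M)/\varepsilon$, with $1/\varepsilon$ replaced by $s$ for sampling. Let $\lambda$ be a large constant times $\log N$. The notation $\tilde O$ hides powers of $\lambda$, and *high probability* means $1-N^{-c}$. By Lemma 2.1(3), $\log G(M)$ is polylogarithmic in $nkM$ whenever our bounds improve on sending the whole input. The lower bounds in Theorems 1.3 and 1.4 lose only powers of $\log(n/\varepsilon)$.

**Fact 1.6.** Each task above requires $\Omega(k)$ bits.

*Proof.* Suppose the input is one copy of item $j$ at server $j$. That server must communicate with probability at least $1/3$, since otherwise the output is too often the output for $f=0$. In the static model, the same coins make it communicate on input $0$. In monitoring, they make it communicate on the stream containing all $k$ such insertions. ∎

We write $\mathrm{TV}$ for total variation distance and $\mathsf h^2(P,Q)=1-\sum\sqrt{PQ}$ for squared Hellinger distance. Entropy $\mathbb H$ and information are in nats. We use the standard inequalities
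$$\mathrm{TV}\le\sqrt2\,\mathsf h,\qquad 2\mathsf h^2\le\mathrm{KL},\qquad 2\mathsf h^2\le\sum\frac{(P-Q)^2}{P+Q}\le4\mathsf h^2 .$$

**Fact 1.7.** Let $P_w$ be the law of $V$ given $W=w$, and let $\bar P$ be the law of $V$.

1. If $w$ and $w'$ each have probability at least $\beta$, then $I(W;V)\ge\beta\,\mathsf h^2(P_w,P_{w'})$.
2. $I(W;V)\le2\sum_w\mathrm{TV}(P_w,\bar P)$.
3. For any laws $P,Q$, if $0\le\alpha\le1/2$ and $\alpha<\alpha'\le1$, then
$$\mathsf h^2\big((1-\alpha)P+\alpha Q,\ (1-\alpha')P+\alpha'Q\big)\le\frac{4(\alpha'-\alpha)^2}{\alpha'}\,\mathsf h^2(P,Q).$$

*Proof.* Part 1 follows from $\mathrm{KL}\ge2\mathsf h^2$ and the triangle inequality through $\bar P$. Part 2 follows from $\mathrm{KL}\le\chi^2$ and $\Pr[W=w]\cdot|P_w-\bar P|\le\bar P$. For part 3, the two mixtures have difference $(\alpha'-\alpha)(P-Q)$ and sum at least $\frac{\alpha'}2(P+Q)$. ∎

We rely on two published theorems. Both allow private coins and any number of rounds.

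**Theorem 1.8** ([Jay09]; see [BGMNW16, Lemma 2]). Suppose each player in a protocol holds one bit, and let $\Pi_v$ be the transcript law on input vector $v$. Then $\mathsf h^2(\Pi_{\mathbf 0},\Pi_{\mathbf 1})\le O(1)\sum_j\mathsf h^2(\Pi_{\mathbf 0},\Pi_{e_j})$, with an absolute constant.

**Theorem 1.9** ([HLPS19]). Let Alice hold $X$ and Bob hold $Y$, where the $(X_i,Y_i)$ are independent pairs of unbiased bits with $\Pr[X_i=Y_i]=(1+\rho)/2$. Let $P^\rho$ be the law of the transcript $\Pi$ of a protocol. Then $\mathrm{KL}(P^\rho\|P^0)\le\rho^2I(X,Y;\Pi)$, with the information computed under correlation $\rho$.

## 2 Properties of the Parameter

In this section we relate $\Lambda_k$ to the quantities that arise in our protocols. We begin with three elementary facts.

**Lemma 2.1.**

1. If $z_1+\dots+z_k=z\le M$, then $\sum_{j:z_j>0}1/P_k(z_j)\le(1+\ln k)G(z)$.
2. If $G$ is doubling with constant $D$, then $\Lambda_{2k}\le\max\{3,D\}\Lambda_k$.
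3. For $k\ge2$, $G(M)\le(8\Lambda_k+4)^{\lceil\log M\rceil}$.

*Proof.* (1) If $z_j$ is the $t$-th largest count, then $tz_j\le z$, so $P_k(z_j)\ge t/G(z)$.

(2) Replace $u$ by $u'=\min\{2u,b\}$, and let $t$ attain $P_{2k}(u)$. If $t\ge2$, using $\lfloor t/2\rfloor$ gives $P_k(u')\ge P_{2k}(u)/3$. If $t=1$, then $P_k(u')\ge P_{2k}(u)/D$.

(3) Take $a=0$ and $x=u=\lceil b/2\rceil$. If $G(b)\ge4G(x)$, this gives $\Lambda_k\ge G(b)/(8G(x))$. Iterate from $b=M$. ∎

Next we treat intervals that start at zero.

**Lemma 2.2.** For every $b$, $G(b)\Phi_k(0,b)=\tilde O(1+\Lambda_k)$. Moreover, $R_k/2\le\max_bG(b)\Phi_k(0,b)\le R_k$.

*Proof.* By definition, $G(b)\Phi_k(0,b)$ is the maximum of $\bar G(b)/\bar G(tu)$ over admissible $u,t$. Both $b$ and $tu$ lie in $[u,ku]$, so this is at most $R_k$.

Conversely, let $R_k=\bar G(b)/\bar G(z)$. If $z\le b$, take $u=z$ and $t=1$. Otherwise take $u=b$ and $t=\lfloor z/b\rfloor$, for which $\bar G(tb)\le2\bar G(z)$.

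For the first claim, fix the maximizing $u,t$. Let $J=[u,\min\{ku,M\}]$, $g_0=\bar G(tu)$, and $g_1=\max_{c\in J}\bar G(c)$. For $c\in J$ we have $\Phi_k(0,c)\ge1/(cg_0)$. Hence every split $c=x+y$ satisfies
$$|G(c)-G(x)-G(y)|\le c\eta,\qquad\text{where }\eta=\sqrt{\Lambda_kg_0g_1}.$$
Repeatedly halving a multiple $su\in J$ into multiples of $u$ gives $|\bar G(su)-\bar G(u)|\le\eta\lceil\log k\rceil$. A general $c=su+w\in J$ with $0\le w<u$ has $G(c)\le2G(su)+c\eta$. Therefore $g_1\le2g_0+(4\lceil\log k\rceil+1)\eta$, which gives $g_1/g_0\le4+(4\lceil\log k\rceil+1)^2\Lambda_k$. ∎

Our protocols pay for first differences, whereas $\Lambda_k$ involves second differences. For a function $\varphi$, define
$$V_\varphi(a,b)=\max_{a\le a'<b'\le b}\frac{(\varphi(b')-\varphi(a'))^2}{G(b')},\qquad\Gamma_k(\varphi)=\max_{a<b}V_\varphi(a,b)\,\Phi_k(a,b).$$
The next lemma passes from one to the other, in the manner of Marchaud's inequality in approximation theory.

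**Lemma 2.3.**

1. $\Gamma_k(G)=\tilde O(1+\Lambda_k)$.
2. If $\Lambda_k\le(8\lceil\log M\rceil)^{-2}$, then $3/4\le\bar G\le5/4$, and $\varphi(z)=G(z)-z$ has $\Gamma_k(\varphi)=\tilde O(\Lambda_k)$.
3. $G(b)\Phi_k(a,b)=\tilde O(k+\Lambda_k)$ for all $a<b$.

*Proof.* Fix $b$. Let $\sigma(a)=\frac{G(b)-G(a)}{b-a}$ and $\Psi(a)=(b-a)^2\Phi_k(a,b)/G(b)$. By Definition 1.2, $\Psi$ is nonincreasing. If $2L\le b$, then taking $x=y=L$ gives
$$\big(\sigma(b-L)-\sigma(b-2L)\big)^2\,\Psi(b-2L)\le\Lambda_k .$$
Start from $L=b-a$ and double $L$ as long as possible. We reach $a^*<b/2$ with
$$(\sigma(a)-\sigma(a^*))^2\,\Psi(a)\le\Lambda_k\log^2M.\tag{1}$$

(1) We have $V_G(a,b)=(G(b)-G(a))^2/G(b)$, so $V_G(a,b)\Phi_k(a,b)=\sigma(a)^2\Psi(a)$. Also $\sigma(a^*)\le2G(b)/b$, so $\sigma(a^*)^2\Psi(a)\le4G(b)\Phi_k(0,b)$. Now apply inequality (1) and Lemma 2.2.

(2) Taking $u=c$ gives $\Phi_k(0,c)\ge1/G(c)$. Hence $|G(c)-G(x)-G(y)|\le\sqrt{\Lambda_k}\,G(c)$ whenever $c=x+y$. Repeated halving gives
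$$|\bar G-1|\le\eta:=2\lceil\log M\rceil\sqrt{\Lambda_k}\le1/4.$$
Thus $|\sigma(a^*)-1|\le3\eta$ and $\Psi(0)=O(1)$. By inequality (1),
$$\frac{(\varphi(b)-\varphi(a))^2}{G(b)}\,\Phi_k(a,b)=(\sigma(a)-1)^2\Psi(a)=\tilde O(\Lambda_k).$$
It remains to handle the subintervals in the definition of $V_\varphi$. Since $G(z)=\Theta(z)$, we have $\Phi_k(a,b)=\Theta(\min\{1/\lceil b/k\rceil,\ b/(b-a)^2\})$. This expression does not decrease when $[a,b]$ shrinks, so the bound extends to $\Gamma_k(\varphi)$.

(3) If $G(a)\ge G(b)/2$, then $G(b)\Phi_k(a,b)\le2k$. Otherwise $V_G(a,b)\ge G(b)/4$, and part 1 applies. ∎

## 3 Perfect $G$-Sampler and Adversarially Robust Monitoring

In this section we prove parts 1 and 2 of Theorem 1.4. Section 3.1 estimates one frequency, Section 3.2 detects exactly when it reaches a threshold, and Section 3.3 assembles the protocol. Here and in Section 4 we abbreviate $\Phi=\Phi_{18k}$ and $\Lambda=\Lambda_{18k}$.

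### 3.1 Probing an Interval

Fix an item with local counts $z_1,\dots,z_k$ and frequency $z$. Say that server $j$ *holds the unit* $(j,c)$ if $z_j\ge c$. For an interval $[a,b]$ of length $L=b-a\ge1$, define:

- $r$, the least power of two that is at least $\lambda b/L^2$, capped at $1$;
- $v_0=\lfloor L/(16k)\rfloor$;
- $v$, the largest $u\in[b]$ with $P_k(u)\ge k/G(a)$, or $0$ if there is none.

A *probe* of $[a,b]$ uses shared coins to mark each unit $(j,c)$ with $v_0<c\le b$ independently with probability $r$. Its estimate $\hat z$ is $1/r$ times the number of marked units that are held.

Server $j$ is a *volunteer* if it holds a marked unit with $c>v$. It is *listed* if some unit $(j,c)$ with $c\le v$ is marked, whether or not that unit is held. The coordinator knows which servers are listed, and only volunteers and listed servers contribute to $\hat z$.

**Lemma 3.1.**

1. If $z\le b$, then $|\hat z-z|\le L/8$ with high probability.
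2. If server $j$ volunteers with positive probability, then $\min\{1,rz_j\}\le2\lambda\Phi(a,b)/P_k(z_j)$. Hence the expected number of volunteers is $\tilde O(\Phi(a,b)G(z))$.
3. The expected number of listed servers is at most $2\lambda\Phi(a,b)G(a)$.

*Proof.* (1) At most $kv_0\le L/16$ units are excluded from marking. If $r=1$ there is no other error. Otherwise, by Bernstein's inequality, the sampling error exceeds $L/16$ with probability $2e^{-\Omega(rL^2/b)}=2e^{-\Omega(\lambda)}$.

For the other parts, note that $P_k$ is nonincreasing. Also $v\ge\lfloor a/k\rfloor$, as taking $t=k$ shows.

(2) Let $u=\min\{z_j,b\}$. Then $u>\max\{v,v_0\}$, so $u>a/k$ and $u>L/(16k)$. Hence $u\ge b/(18k)$. Since $u>v$, we have $P_k(u)<k/G(a)$, and therefore
$$\Phi(a,b)\ge\min\{1,ub/L^2\}\,P_k(z_j).$$
Finally, $rb\ge1$, so $\min\{1,rz_j\}=\min\{1,ru\}\le2\lambda\min\{1,ub/L^2\}$. The second claim follows from Lemma 2.1(1).

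(3) No server is listed unless $v>v_0$. In that case $v>L/(16k)$ and $v\ge a/(2k)$, so $v\ge b/(18k)$. Thus $\Phi(a,b)\ge\min\{1,vb/L^2\}\,k/G(a)$. The expected number of listed servers is at most $k\min\{1,rv\}$. ∎

### 3.2 Exact Threshold Detection

We use the countdown protocol of [CMY11], modified so that servers may join late.

**Lemma 3.2.** Suppose servers enroll over time, and each has a nondecreasing integer counter. The coordinator can detect exactly when the enrolled counters first sum to at least a threshold $\Theta\le M$, using $\tilde O(1)$ bits per enrolled server.

*Proof.* Let $J$ be the number of enrolled servers, rounded up to a power of two. A round begins by polling them and computing the remaining deficit $d$. The protocol stops if $d\le0$. During the round, a server reports its counter upon enrolling and whenever it has grown by $\lceil d/(2J)\rceil$.

The round ends when the reported growth reaches $d/2$ or when $J$ changes. Unreported growth is less than $d/2$, so the threshold cannot be reached without ending the round. There are $O(\log(kM))$ rounds, each with $O(J)$ messages. ∎

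A *watcher* for the pair $(i,\tau)$ works as follows. Let $a_0=0$ and $a_{\ell+1}=\tau-\lfloor(\tau-a_\ell)/4\rfloor$, until the sequence reaches $\tau$. Stage $\ell$ has an independent probe of $[a_\ell,\tau]$ for item $i$.

From the start of the stream, a server announces itself as soon as it becomes a volunteer for any stage. During stage $\ell$, the coordinator enrolls that stage's listed servers and volunteers. It uses Lemma 3.2 to wait until $\hat z\ge\tau-(\tau-a_\ell)/8$, and then starts the next stage. The watcher *fires* when the last stage ends.

**Lemma 3.3.** Fix the stream, and suppose all probes are accurate whenever $f_i\le\tau$. Then the watcher fires exactly when $f_i$ reaches $\tau$, and it costs $\tilde O(k)$ bits. If the stream ends with $f_i=z<\tau$, its cost is bounded by a random *charge* that is always $\tilde O(k)$ and has mean $\tilde O((k+\Lambda)G(z)/G(\tau))$.

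*Proof.* Stage $\ell$ can end only when $f_i\ge\tau-(\tau-a_\ell)/4$, that is, when $f_i\ge a_{\ell+1}$. When $f_i=\tau$, all remaining stages end at once.

Define the charge as $\tilde O(1)$ for each volunteer of any stage, and for each listed server of a stage with $a_\ell\le z$. Its mean is $\tilde O(G(z)\max_\ell\Phi(a_\ell,\tau))$ by Lemma 3.1. Now apply Lemma 2.3(3). ∎

### 3.3 Sampler Construction

> **Algorithm 1: Sampling and robust monitoring**
>
> Let $T=\lceil\lambda/\varepsilon^2\rceil$. For each scale $w=0,\dots,\lceil\log(nG(M))\rceil$, let $\theta_w=T2^{-w}$ and do the following.
>
> 1. Using shared coins, give each pair $(i,\tau)\in[n]\times[M]$ an independent Poisson number of tokens with mean $\theta_w(G(\tau)-G(\tau-1))$.
> 2. For each item, run watchers for the $4T+1$ smallest thresholds that have a token, or for all of them if there are fewer.
> 3. Let $N_w$ count the tokens on pairs that have fired. When $N_w>4T$, tell all servers to close the scale.
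>
> For the least open scale $w$, output $N_w/\theta_w$. To sample, output the items of its fired tokens in random order.

The analysis defers each random choice until it affects an answer. This idea also underlies the robustness of Bernoulli sampling [BY20] and the counting protocol of [CSS25].

*Proof of Theorem 1.4(1) and (2).* Consider an ideal game in which $(i,\tau)$ fires exactly when $f_i$ reaches $\tau$. The watchers run alongside, without affecting the answers. In this game the stream is independent of all marks. So with high probability, every probe is accurate at all times with $f_i\le\tau$. On this event, Lemma 3.3 and induction on time show that the real and ideal games coincide. It therefore suffices to analyze the ideal game.

**Correctness.** At each open scale, reveal the tokens of $(i,\tau)$ only when $f_i$ reaches $\tau$. Given the past, the increase of $N_w$ is Poisson, with mean $\theta_w$ times the increase of $F$. Thus
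$$\exp\big(\eta N_w-(e^\eta-1)\theta_wF\big),$$
stopped when the scale closes, is a martingale against any adversary. Apply the maximal inequality with $\eta=\pm\varepsilon/8$. With high probability, for every scale and all times up to and including its closing,
$$|N_w-\theta_wF|\le\tfrac\varepsilon8(\theta_wF+T).\tag{2}$$
Hence a closed scale has $\theta_wF\ge2T$, an open scale has $\theta_wF\le5T$, and the last scale never closes. If $F>0$, the least open scale has $\theta_wF\ge T$. By (2), the output is $(1\pm\varepsilon)F$ and $N_w\ge T/2$. If $F=0$, the output is $0$.

**Sampling.** Fix a non-adaptive stream and a time. The least open scale is determined by the total number of tokens with $\tau\le f_i$ at each scale. Given these totals, the tokens in random order have independent items, each equal to $i$ with probability $G(f_i)/F$. Taking $\varepsilon=\Theta(1/\sqrt s)$ yields $s$ samples.

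**Communication cost.** Fix a scale. Let $f'$ be the frequency vector just before the insertion that closes it, or the final vector if it stays open. Only $O(T)$ watchers either fire or belong to the item of the closing insertion. They cost $\tilde O(Tk)$.

Every other watcher has $\tau>f'_i$, and its tokens are never revealed. Given the history of the ideal game, these pairs have tokens independently, with probability at most $\theta_w(G(\tau)-G(\tau-1))$. By Lemma 3.3, their total expected charge is at most
$$\tilde O(k+\Lambda)\cdot\theta_w\sum_iG(f'_i)\cdot\sum_{\tau}\frac{G(\tau)-G(\tau-1)}{G(\tau)}=\tilde O(T(k+\Lambda)).$$
Here we used $\theta_w\sum_iG(f_i')\le5T$, and that the last sum is at most $1+\ln G(M)$. The charges are independent and each is $\tilde O(k)$, so the bound holds with high probability by a Chernoff bound. The protocol aborts if it exceeds this budget. ∎

## 4 Optimal Estimation

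Algorithm 1 costs $k/\varepsilon^2$ even when $\Lambda$ is small. In this section we remove that term by telescoping over levels of accuracy. This is the multilevel Monte Carlo method [Gil08], in its unbiased form [RG15]. Telescoping was introduced to this model by [WXZ26], for $F_p$ with $1<p<2$.

### 4.1 Static Estimation for Every Weight Function

By Lemma 2.3, one of $\varphi(z)=G(z)$ and $\varphi(z)=G(z)-z$ has $\Gamma_{18k}(\varphi)=\tilde O(\Lambda)$. The sum $\sum_if_i$ can be computed exactly with $\tilde O(k)$ bits, so it suffices to estimate $\sum_i\varphi(f_i)$.

First run Algorithm 1 with constant accuracy to obtain $W\in[F,2F]$, and stop if $W=0$. Let $d=\lceil\log M\rceil+1$ and $\theta=100d^2/(\varepsilon^2W)$. For an interval $I$, let $\gamma(I)=\min\{1,\theta V_\varphi(I)\}$.

The servers do not know which intervals the coordinator will probe, so we couple all probes at the same depth. Draw shared independent uniform variables $E_i$ and $U_{i,\ell,j,c}$ in $[0,1]$. For item $i$ at depth $\ell$, a probe of rate $r$ marks an eligible unit $(j,c)$ when $U_{i,\ell,j,c}<r$.

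> **Algorithm 2: Static estimation**
>
> 1. Server $j$ sends $(i,f_i(j))$ if it is a volunteer for item $i$ at some depth $\ell<d$, for some interval $I$ with $E_i<\gamma(I)$.
> 2. For each item $i$, the coordinator sets $I_0=[0,M]$. While $I_\ell=[a_\ell,b_\ell]$ has positive length and $E_i<\gamma(I_\ell)$, it does the following.
>    - Query the listed servers of the depth-$\ell$ probe of $I_\ell$, and compute $\hat z$.
>    - Let $I_{\ell+1}$ consist of the integers in $I_\ell$ within $(b_\ell-a_\ell)/8$ of $\hat z$. Abort if there are none.
>    - Add $(\varphi(a_{\ell+1})-\varphi(a_\ell))/\gamma(I_\ell)$ to the estimate.

*Proof of Theorem 1.3(1).* **Correctness.** The variables $U$ alone determine a full chain $I_0\supseteq I_1\supseteq\cdots$ for each item, and $I_\ell$ is independent of the depth-$\ell$ variables. So with high probability, every chain ends at $\{f_i\}$ within $d$ steps. Condition on such a $U$.

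Since $\gamma$ is nonincreasing along a chain, step $\ell$ is executed exactly when $E_i<\gamma(I_\ell)$. A step with $\gamma(I_\ell)=0$ has $\varphi(a_{\ell+1})=\varphi(a_\ell)$. Thus the expected contribution of item $i$ telescopes to $\varphi(f_i)$.

A step has variance zero if $\gamma(I_\ell)\in\{0,1\}$. Otherwise its variance is at most
$$\frac{(\varphi(a_{\ell+1})-\varphi(a_\ell))^2}{\theta V_\varphi(I_\ell)}\le\frac{G(a_{\ell+1})}\theta\le\frac{G(f_i)}\theta .$$
Items are independent, so the total variance is at most $d^2F/\theta\le\varepsilon^2F^2/50$. Chebyshev's inequality gives the required accuracy.

**Communication cost.** Fix $i$, $j$, a depth, and one of the $O(\log M)$ possible rates $r$. Among the intervals of rate $r$ for which $j$ can volunteer, let $I$ maximize $\gamma$. A report caused by any of these intervals requires $E_i<\gamma(I)$. It also requires $U_{i,\ell,j,c}<r$ for some $c\le f_i(j)$. By Lemma 3.1(2), this has probability at most
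$$\gamma(I)\min\{1,rf_i(j)\}\le\frac{2\lambda\theta\,\Gamma_{18k}(\varphi)}{P_k(f_i(j))}.$$
By Lemma 2.1(1), step 1 costs $\tilde O(\theta\Lambda F)$ in expectation.

In step 2, as long as $f_i\in I_\ell$, Lemma 3.1(3) bounds the expected number of queries at depth $\ell$ by $2\lambda\gamma(I_\ell)\Phi(I_\ell)G(f_i)$. The total is again $\tilde O(\theta\Lambda F)=\tilde O(\Lambda/\varepsilon^2)$. We abort at a large constant times this budget and apply Markov's inequality. ∎

### 4.2 Monitoring Functions of Moderate Growth

*Proof of Theorem 1.5.* The hypothesis implies that $G$ is doubling, and that $G(b)-G(a)\le p\,G(b)(b-a)/b$. The second difference in Definition 1.2 is at most $G(b)-G(a)$ in absolute value. Since $(b-a)^2\Phi_k(a,b)$ is nonincreasing in $a$, we get
$$\Lambda_k\le p^2\max_bG(b)\Phi_k(0,b)\le p^2R_k.$$
Conversely, $R_k=\tilde O(1+\Lambda_k)$ by Lemma 2.2. The assumption $R_k\ge2$ rules out the case in Lemma 2.3(2), so $\Lambda_k=\tilde\Theta(R_k)$. Given Theorem 1.3, only the monitoring upper bound remains.

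Cut $[0,M]$ at the powers of two. For a piece $[b',b]$, let $G_b(z)$ be $G$ evaluated at $z$ clamped to $[b',b]$, minus $G(b')$. Interpolate linearly between integers. Then $G=\sum_bG_b$. Each $G_b$ is $O(\bar G(b))$-Lipschitz and vanishes at integers below $b/2$.

Fix a guess $W$ for $F$, and let $\theta=\lambda^3/(\varepsilon^2W)$. For each item and each $b$, draw a shared uniform variable $E$. For $\ell=0,1,\dots$, let
$$\gamma_\ell=\min\{1,\theta G(b)4^{-\ell}\},\qquad r_\ell=\min\{1,\lambda4^\ell/b\},$$
ending at the first level with $r_\ell=1$. Level $\ell$ is *active* if $E<\gamma_\ell$. It marks each unit with $c\le b$ independently with probability $r_\ell$. At active levels, servers report each marked unit with $c>b/k$ upon acquiring it.

If level $0$ is active, we also run one watcher stage on an independent probe of $[0,b]$, with threshold $\hat z\ge3b/8$. Until it ends, the frequency $z$ is below $b/2$, and we estimate $G_b(z)$ by $0$. When it ends, $z\ge b/4$. The coordinator then asks the servers that have marked units with $c\le b/k$ at active levels to report those units too, both now and upon later acquisition.

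From then on, the coordinator knows the rescaled count $\hat z_\ell$ of held marked units at each active level. It estimates $G_b(z)$ by
$$\sum_{\ell\text{ active}}\frac{G_b(\hat z_\ell)-G_b(\hat z_{\ell-1})}{\gamma_\ell},\qquad \hat z_{-1}=0 .$$

With high probability, $\min\{\hat z_\ell,b\}$ is within $2^{-\ell}b$ of $\min\{z,b\}$ at all times, with no error at the last level. This follows from Bernstein's inequality while $z\le b$, and from monotonicity afterwards. As in Section 4.1, the estimate is then unbiased over $E$. Its variance is $O(\log^2M)\,G(b)/\theta$, and $G(b)=O(G(z))$. The total variance is $O(F\log^3M/\theta)$.

For the cost, a unit is marked at an active level $\ell$ with probability $\gamma_\ell r_\ell\le\theta\lambda\bar G(b)$. Let $z$ denote the item's final frequency.

- Units with $c\le b/k$ cost anything only if $z\ge b/4$. They then cost $\tilde O(\theta G(b))=\tilde O(\theta G(z))$.
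- A server with $z_j>b/k$ holds $u=\min\{z_j,b\}$ eligible units, and $u\bar G(b)\le R_k/P_k(z_j)$ by Lemma 2.2. By Lemma 2.1(1), these reports cost $\tilde O(\theta R_kG(z))$.
- The watcher stage costs $\tilde O(\gamma_0\Phi(0,b)G(z))=\tilde O(\theta R_kG(z))$.

The expected total is $\tilde O(\theta R_kF)$.

Run one instance for each power of two $W\le4nG(M)$. Stop it when Algorithm 1, run with constant accuracy, reports more than $W$. Since $G$ is doubling, $F=O(W)$ at that time, so the instance costs $\tilde O(k+R_k/\varepsilon^2)$. If $F>0$, the smallest running instance has $W=O(F)$, and hence variance at most $\varepsilon^2F^2/10$. The median of $O(\lambda)$ copies is correct at all times with high probability, and Markov's inequality bounds the cost. ∎

## 5 Lower Bounds

In this section we prove Theorem 1.3(2) and Theorem 1.4(3). By Fact 1.6, it suffices to bound $C+k$ from below, where $C$ is the cost of a static protocol. We cut the protocol off after $C$ bits on every input, including inputs whose frequencies exceed $M$. Here $\lambda$ denotes an integer equal to a large constant times $\log(n/\varepsilon)$.

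### 5.1 The Hard Distribution

Assume $\Lambda_k>0$. Fix $a,x,y,b,u,t$ attaining the maxima in Definition 1.2, and let $\Delta$ be the second difference there. Put
$$q=\min\{1,ub/(b-a)^2\},\qquad\kappa^*=G(b)\min\{k/G(a),P_k(u)\}.$$
Then $\Lambda_k=(\Delta/G(b))^2q\kappa^*$. Also $|\Delta|\le G(b)$, $q\ge1/k$, and $\kappa^*\ge1$. Write
$$a=2s_0u+w_0,\qquad x=s_Au+w_A,\qquad y=s_Bu+w_B,$$
with $0\le w_0<2u$ and $0\le w_A,w_B<u$. Let $s_1=s_0+\max\{s_A,s_B\}$. Since $b\le ku$, we have $s_0\le k/2$ and $s_1\le k$. Define
$$\alpha=\max\{0,\,s_0-\sqrt{\lambda s_0}\}/k,\qquad\alpha'=\min\{1,\,(s_1+\sqrt{\lambda s_1}+\lambda)/k\}.$$
By Chernoff bounds, each of the events $\mathrm{Bin}(k,\alpha)>s_0$ and $\mathrm{Bin}(k,\alpha')<s_1$ has probability at most $e^{-\lambda/2}$.

The ratio $(\alpha'-\alpha)^2/\alpha'$ increases with $\alpha'$, so we may ignore the cap at $1$ when bounding it. Using $s_1+2\ge b/(2u)$ and $s_1-s_0\le(b-a)/u$, we get
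$$\frac{k(\alpha'-\alpha)^2}{\alpha'}=O\Big(\frac{(s_1-s_0)^2}{s_1+2}+\lambda\Big)=O(\lambda/q).\tag{3}$$

We use four teams $A,A',B,B'$ of $k$ servers each, and one base server. The distribution has parameters $m\le n$, $\kappa\in[1,\kappa^*]$, and $\rho\in[0,1]$. Each of $m$ items independently receives one of the following types.

- **Planted**, with probability $\nu=1/(4\kappa)$. Draw unbiased bits $X_i,Y_i$ with correlation $\rho$. The base server has count $w_0$. A uniformly random set of $s_0+X_is_A$ servers of $A$ have count $u$, and a uniformly random server of $A'$ has count $X_iw_A$. Teams $B,B'$ encode $Y_i$ in the same way, with independent choices. The frequency is exactly $a+X_ix+Y_iy$.
- **Low**, with probability $\beta=1/(16k)$. The base server has count $w_0$. Each server of $A\cup B$ independently has count $u$ with probability $\alpha$.
- **Decoy**, with probability $1/(4t)$. Choose a uniformly random team and a uniformly random set of $t$ *owners* in it. Each owner independently takes a uniformly random entry of the list $(0,u,w_A,w_B)$ as its count.
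- **Empty**, otherwise.

All unspecified counts are zero. Each team server is an owner with probability exactly $\beta$.

A low item *overshoots* if its frequency exceeds $a$. This has probability at most $2e^{-\lambda/2}$, so with high probability no item overshoots. Since $\kappa\le\kappa^*$, the expected weight of an item, not counting overshoots, is at most
$$\nu G(b)+\beta G(a)+\frac{G(tu)}{4t}\le\frac94\,\nu G(b).\tag{4}$$

Let $H_i$ record the type of item $i$. For a planted or low item, it also records all counts and bits. For a decoy, it records the owners but not their counts. Given $H=(H_1,\dots,H_m)$, the servers' inputs are independent.

### 5.2 Hiding a Planted Item

Fix a deterministic protocol of cost $C$. Let $\Pi$ be its transcript, and let $\Pi_j$ be the part on channel $j$. Then $\sum_j\mathbb H(\Pi_j)=O(C+k)$.

We compare laws of $(H_{-i},\Pi)$ when item $i$ is prescribed and all other items are drawn as above.

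- Under $P^i_{\rm low}$, item $i$ is low.
- Under $P^i_{XY}$, it is planted with bits $X,Y$.
- Under $P^i_{j\leftarrow w}$, it is low, except that its count at server $j$ is overwritten by $w$.

We first show that one count has little influence.

**Lemma 5.1.** For every team server $j$ and every $w\in\{u,w_A,w_B\}$,
$$\sum_i\mathsf h^2(P^i_{j\leftarrow0},P^i_{j\leftarrow w})=O(k\,\mathbb H(\Pi_j)).$$

*Proof.* Let $Z$ be the input of server $j$. View $\Pi_j$ as a two-party protocol in which one party holds $Z$. The other party holds $H$, samples the remaining inputs privately, and simulates everyone else. Thus
$$\Pr[\Pi_j=\pi\mid Z,H]=\phi_\pi(Z)\,\psi_\pi(H)\tag{5}$$
for suitable functions $\phi_\pi,\psi_\pi$. This remains true when $Z_i$ is overwritten.

Following the conditioning of [BR11], let $S_i=(Z_{<i},H_{>i})$. The pairs $(Z_i,H_i)$ are independent across $i$, so the chain rule gives
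$$\sum_iI(Z_i;\Pi_j\mid H_i,S_i)\le\sum_iI(Z_i;\Pi_j\mid H,Z_{<i})\le\mathbb H(\Pi_j),$$
$$\sum_iI(H_i;\Pi_j\mid Z_i,S_i)\le\sum_iI(H_i;\Pi_j\mid Z,H_{>i})\le\mathbb H(\Pi_j).$$

Fix $i$. Let $\mathsf L$ be the event that $H_i$ describes a low item with count $0$ at $j$. Let $\mathsf O$ be the event that it describes a decoy owned by $j$. For $\mathsf T\in\{\mathsf L,\mathsf O\}$, let $Q_{z,\mathsf T}$ be the law of $(S_i,\Pi_j)$ when $H_i$ is conditioned on $\mathsf T$ and $Z_i$ is set to $z$.

The outcomes $(0,\mathsf L)$, $(0,\mathsf O)$, and $(w,\mathsf O)$ each have probability at least $\beta/4$. Given $\mathsf O$, the count $Z_i$ is independent of $H_i$. Fact 1.7(1) therefore gives
$$I(Z_i;\Pi_j\mid H_i,S_i)\ge\tfrac\beta4\,\mathsf h^2(Q_{0,\mathsf O},Q_{w,\mathsf O}),\qquad I(H_i;\Pi_j\mid Z_i,S_i)\ge\tfrac\beta4\,\mathsf h^2(Q_{0,\mathsf O},Q_{0,\mathsf L}).$$

Given $S_i$, the variables $Z_{>i}$ and $H_{\le i}$ are independent. By (5), $Q_{z,\mathsf T}$ is pointwise a function of $z$ times a function of $\mathsf T$. This yields the cut-and-paste identity [BJKS04]
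$$\mathsf h(Q_{0,\mathsf O},Q_{w,\mathsf L})=\mathsf h(Q_{w,\mathsf O},Q_{0,\mathsf L}).$$
By the triangle inequality,
$$\mathsf h(Q_{0,\mathsf L},Q_{w,\mathsf L})\le2\,\mathsf h(Q_{0,\mathsf L},Q_{0,\mathsf O})+\mathsf h(Q_{0,\mathsf O},Q_{w,\mathsf O}).$$
Squaring and summing over $i$ gives a total of $O(\mathbb H(\Pi_j)/\beta)$.

It remains to pass from $Q$ to $P$. In the experiment $(z,\mathsf L)$, consider the joint probability of $S_i$, $\Pi_j=\pi$, $H$, and the other servers' inputs. The only factor that depends on $z$ is the average of $\phi_\pi(Z_{<i},z,Z_{>i})$ over $Z_{>i}$, and this factor is determined by $z$, $S_i$, and $\pi$. So given $(S_i,\Pi_j)$, the law of $H$ and the other inputs does not depend on $z$. Together with $\Pi_j$, these determine $(H_{-i},\Pi)$, whose law is $P^i_{j\leftarrow z}$. The claim follows by data processing. ∎

We now change many counts at once, and then make their number exact.

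**Lemma 5.2.** For all $X,Y\in\{0,1\}$,
$$\frac1m\sum_i\mathrm{TV}(P^i_{XY},P^i_{\rm low})\le\delta:=O\Big(\sqrt{\frac{\lambda(C+k)}{qm}}+e^{-\lambda/2}\Big).$$

*Proof.* Let $\eta_{ij}=\sum_w\mathsf h^2(P^i_{j\leftarrow0},P^i_{j\leftarrow w})$. By Lemma 5.1, $\sum_{i,j}\eta_{ij}=O(k(C+k))$.

**Binomial counts.** Fix $i$, $j'\in A'$, and $j''\in B'$. For $\sigma,\sigma'\in\{\alpha,\alpha'\}$, let $P_{\sigma\sigma'}$ be the law of $(H_{-i},\Pi)$ when item $i$ is drawn as follows. Servers of $A$ have count $u$ independently with probability $\sigma$, and servers of $B$ with probability $\sigma'$. The base server, $j'$, and $j''$ have counts $w_0$, $Xw_A$, and $Yw_B$.

Given $H_{-i}$, the inputs are independent across servers, both in this experiment and in the low experiment. Give each server a bit that selects between its two input laws. Apply Theorem 1.8, average over $H_{-i}$, and use Fact 1.7(3). This gives
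$$\mathsf h^2(P_{\sigma\sigma'},P^i_{\rm low})=O\Big(\frac{(\alpha'-\alpha)^2}{\alpha'}\sum_{j\in A\cup B}\eta_{ij}+\eta_{ij'}+\eta_{ij''}\Big).$$
By (3), the average of the right side over $i,j',j''$ is $O(\lambda(C+k)/(qm))$.

Define $\tilde P_{\sigma\sigma'}$ by conditioning each team of rate $\alpha$ to have at most $s_0$ nonzero counts, and each team of rate $\alpha'$ to have at least $s_1$. This changes the law by $O(e^{-\lambda/2})$ in total variation. So the average of $\mathrm{TV}(\tilde P_{\sigma\sigma'},P^i_{\rm low})$ is within the claimed bound.

**Exact counts.** Fix also a value of $H_{-i}$ and a transcript. The probability of this transcript is a product $\prod_jp_j(z_j)$, where $z_j$ is the count of item $i$ at server $j$. If a uniformly random set of exactly $s$ servers of $A$ have count $u$, then $A$ contributes the factor
$$e(s)=\binom ks^{-1}[\xi^s]\prod_{j\in A}\big(p_j(0)+p_j(u)\,\xi\big).$$
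The polynomial is a product of linear factors with non-negative coefficients. By Newton's inequalities, $e$ is log-concave, and its support is an interval. Hence $e$ is unimodal, and for $s_0\le s\le s_1$,
$$e(s)\ge\min\Big\{\max_{s'\le s_0}e(s'),\ \max_{s'\ge s_1}e(s')\Big\}.$$
In particular, $e(s)$ is at least the smaller of the averages of $e$ under the two conditioned binomial laws. The same holds for team $B$.

Let $P$ be the planted law with the given $X,Y,j',j''$. We have shown that $P\ge\min_{\sigma,\sigma'}\tilde P_{\sigma\sigma'}$ pointwise. Therefore
$$\mathrm{TV}(P,P^i_{\rm low})=\sum(P^i_{\rm low}-P)_+\le\sum_{\sigma,\sigma'}\mathrm{TV}(\tilde P_{\sigma\sigma'},P^i_{\rm low}).$$
Averaging over $i,j',j''$ completes the proof. ∎

### 5.3 Completing the Lower Bounds

By Lemma 5.2, showing $\delta=\Omega(1)$ proves $C+k=\Omega(qm/\lambda)$. We first treat constant accuracy.

**Lemma 5.3.** Suppose a protocol outputs $(1\pm\frac12)F$ with probability $2/3$, or outputs a $G$-sample with total variation error $0.1$. Then $C+k=\tilde\Omega(\min\{q\kappa^*,n/k\})$.

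*Proof.* Let $\kappa=\min\{\kappa^*,n\}$. We may assume $\kappa\ge10^6k$, since otherwise the claim is trivial. Then $G(a)\le kG(b)/\kappa\le G(b)/10$.

Take $m=\lfloor\kappa/1000\rfloor$ and $\rho=0$. By (4) and Markov's inequality, with probability at least $0.98$ the items other than $i$ do not overshoot and weigh at most $G(b)/10$ in total.

If item $i$ is planted with $X=Y=1$, then $F\ge G(b)$. If it is low, then $F\le G(b)/5$ with probability at least $0.97$. An estimator distinguishes these cases with constant advantage.

A sampler outputs $i$ with probability at least $3/4$ in the first case. In the second case, the probability that it outputs $i$, averaged over $i$, is
$$\frac1{m\beta}\sum_i\Pr[i\text{ is low and is output}]\le\frac1{m\beta}\le0.1 .$$

For either task, averaging Lemma 5.2 over the protocol's coins gives $\delta=\Omega(1)$. Hence $C+k=\Omega(q\kappa/\lambda)$, and we recall that $q\ge1/k$. ∎

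Since $\Lambda_k\le q\kappa^*$, this proves Theorem 1.4(3). Finally, we obtain the factor $1/\varepsilon^2$.

*Proof of Theorem 1.3(2).* Let $\rho_0=10^4\varepsilon G(b)/|\Delta|$, so that $\Lambda_k/\varepsilon^2=\Theta(q\kappa^*/\rho_0^2)$. Let $C_1=25600$. If $\rho_0^{-2}\le\lambda$, Lemma 5.3 suffices. If $n\le4C_1\lambda$, Fact 1.6 suffices.

Otherwise, let $m=\min\{n,\lfloor4C_1\kappa^*/\rho_0^2\rfloor\}$. Choose $\kappa\in[1,\kappa^*]$ and $\rho\in[\rho_0,\lambda^{-1/2}]$ with $4C_1\kappa/\rho^2=m$. The expected number of planted items is then $\mu=m\nu=C_1/\rho^2$. Since $qm=\Omega(\min\{\Lambda_k/\varepsilon^2,n/k\})$, it is enough to show that $\delta=\Omega(1)$.

We will test correlation $\rho$ against correlation $0$. Reduce the protocol's error to $0.01$ by a constant number of repetitions. Then fix its coins so that, under each hypothesis, it errs on a valid input with probability at most $0.02$.

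**A two-party protocol.** Let $\mathcal D$ consist of the set of planted items, together with $H_i$ for every other item. Its law is the same under both hypotheses. Given $\mathcal D$, Alice holds the bits $X_i$ and simulates $A$, $A'$, the base server, and the coordinator. Bob holds the bits $Y_i$ and simulates $B$ and $B'$. They sample their servers' inputs privately and write out $\Pi$.

Each player then appends the sum of their bits and the total weight of the decoys in their teams. They know this weight because each decoy lies within one team. It is capped at $300\mu G(b)$ and rounded down to a multiple of $\varepsilon\mu G(b)$. The extended transcript $\Pi'$ has $O(\log(n/\varepsilon))\le\lambda/2$ additional bits.

**The test.** A planted item has weight
$$G(a)+X_i\big(G(a+x)-G(a)\big)+Y_i\big(G(a+y)-G(a)\big)+X_iY_i\Delta,$$
and $\mathcal D$ determines the weights of the low items. By (4), with probability at least $0.98$ no item overshoots and $F\le300\mu G(b)$. If the estimate is also correct, then $(\mathcal D,\Pi')$ determines $\sum_iX_iY_i$ to within
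$$302\,\varepsilon\mu G(b)/|\Delta|\le\rho\mu/32 .$$

This sum is binomial with variance at most $\mu$. Its mean is $\mu/4$ under correlation $0$ and $(1+\rho)\mu/4$ under correlation $\rho$. By Chebyshev's inequality, it is within $\rho\mu/16$ of its mean with probability at least $0.99$. Comparing it with the midpoint of the two means identifies each hypothesis with probability at least $0.95$.

**Information.** By Pinsker's inequality, the divergence between the two laws of $(\mathcal D,\Pi')$ is at least $1$. Apply Theorem 1.9 for each value of $\mathcal D$ and average. This gives $I(X,Y;\Pi'\mid\mathcal D)\ge\rho^{-2}$, and hence
$$I(X,Y;\Pi\mid\mathcal D)\ge\rho^{-2}-\lambda/2\ge\rho^{-2}/2 .$$

On the other hand, given that item $i$ is planted, $H_{-i}$ is independent of $(X_i,Y_i)$, and it determines $\mathcal D$ and all other planted bits. By the chain rule, Fact 1.7(2), and Lemma 5.2,
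$$I(X,Y;\Pi\mid\mathcal D)\le\nu\sum_iI(X_i,Y_i;H_{-i},\Pi\mid i\text{ planted})=O(\nu m\delta)=O(\delta/\rho^2).$$
Thus $\delta=\Omega(1)$, as required. ∎
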